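\documentclass[11pt]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage[top = 1in, bottom = 1in, left = 1.2in, right = 1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{A short proof of well-posedness for one-dimensional
compressible Euler equations with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a physical vacuum boundary the compressible Euler equations
degenerate, and the usual theory of hyperbolic systems does not apply.
Jang and Masmoudi proved that the one-dimensional problem is locally
well-posed in energy spaces that depend on the solution. We give a
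short, self-contained proof of their theorem, for every adiabatic
exponent and with the same hypotheses and conclusions. We show that one
of their spaces is an algebra for a natural product and acts on the
spaces of lower order. This single estimate controls the change of the
energy in an implicit time step, and the solution is a limit of such
steps.
\end{abstract}

\section{Introduction}

The isentropic motion of a polytropic gas on a line is governed by
\begin{equation}\label{EE}
\begin{split}
\rho_t+(\rho u)_x&=0,\\
\rho u_t+\rho uu_x+p_x&=0,
\end{split}
\end{equation}
for the density $\rho\geq0$, the velocity $u$ and the pressure
$p=A\rho^\gamma$, with $A>0$ and $\gamma>1$. Suppose that the gas fills
an interval $a(t)<x<b$, with vacuum on its left and a wall on its right.
Let $c=\sqrt{p'(\rho)}$ be the speed of sound. One speaks of a
\textbf{physical} vacuum when
\begin{equation}\label{pv}
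0<\frac{\partial c^2}{\partial x}<\infty\quad\text{at }x=a(t).
\end{equation}
In this regime the free boundary has a finite, nonzero acceleration; see
Liu \cite{L} and Liu and Yang \cite{LY} for the background. The speeds
$u\pm c$ are then not Lipschitz, so the symmetrization of Makino, Ukai
and Kawashima \cite{MUK} cannot be used. Local existence and uniqueness
under \eqref{pv} were established by Jang and Masmoudi \cite{JM}. Our aim
is to give a simpler proof of their theorem.

We first recall the main methods available for this problem. The proof
in \cite{JM} uses the mass coordinate and two weighted derivatives
$V,V^\ast$ that depend on the solution. Its a priori estimate expands the
commutators with $\partial_t$, separately for $\gamma=3$, $\gamma>3$ and
$\gamma<3$. Solutions are then built by iterating on the three times
differentiated system, each linear problem being solved by duality.
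Coutand and Shkoller \cite{CS1} use instead a degenerate parabolic
regularization, estimates for time derivatives, and a higher order Hardy
inequality. The three-dimensional problem was solved in \cite{CS2,JM2},
and Luo, Xin and Zeng \cite{LXZ} proved uniqueness of classical
solutions by a relative entropy argument. Related one-dimensional
problems are treated by Oliynyk \cite{O}, who applies the theory of
abstract wave equations to a relativistic gas, and by Lannes and
M\'etivier \cite{LM}, who study the shoreline in shallow water models.

Ifrim and Tataru \cite{IT} developed an Eulerian theory in all
dimensions, which includes rough solutions and continuous dependence.
Their construction of regular solutions is the closest to ours: they
discretize time and bound the growth of the energy in one step. Their
step is explicit and loses derivatives, so it is preceded by a carefully
chosen regularization. Their energies are built from good variables, and
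are shown to be coercive by elliptic and interpolation estimates.

Our step is linearly implicit and needs no regularization. Such schemes
are a classical approach to Kato's quasilinear theory \cite{K}; see
Crandall and Souganidis \cite{CrS}, and Hochbruck and Pa\v{z}ur
\cite{HP}. We borrow this idea, but no theorem, from those works. The
argument below is one-dimensional and does not replace the
multidimensional theories.

The next section recalls the formulation of \cite{JM}, states the
theorem, and describes the proof.

\section{Formulation and Main result}

The variables, operators and energy in this section are those of
\cite{JM}. Let $y=\int_{a(t)}^x\rho\,dx'$ be the mass coordinate. Take
for $\phi$ and $\xi$ suitable constant multiples of
$\rho^{(\gamma-1)/2}$ and $y^{(\gamma-1)/(2\gamma)}$, and set
\[
k\equiv\frac12\,\frac{\gamma+1}{\gamma-1}>\frac12,\qquad
\kappa\equiv2k+1 .
\]
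After a normalization of constants, \eqref{EE} becomes
\begin{equation}\label{euler}
\phi_t+\Big(\frac{\phi}{\xi}\Big)^{2k}u_\xi=0,\qquad
u_t+\Big(\frac{\phi}{\xi}\Big)^{2k}\phi_\xi=0,\qquad 0<\xi<1,
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
\phi(t,0)=0,\qquad u(t,1)=0 .
\end{equation}
At a physical vacuum, $\phi$ is comparable to $\xi$. In terms of the
normalized pressure $P\equiv\phi^\kappa/\kappa$, the system is
\begin{equation}\label{psys}
P_t+\frac{\phi^{4k}}{\xi^{2k}}\,u_\xi=0,\qquad
u_t+\frac{1}{\xi^{2k}}\,P_\xi=0 .
\end{equation}

Write $\|\cdot\|$ for the norm of $L^2=L^2((0,1),d\xi)$ and of
$L^2\times L^2$. To $\phi$ one attaches the operators
\[
Vf\equiv\frac1{\xi^k}\partial_\xi\Big[\frac{\phi^{2k}}{\xi^k}f\Big],
\qquad
V^\ast g\equiv-\frac{\phi^{2k}}{\xi^k}\partial_\xi\Big[\frac{g}{\xi^k}\Big],
\]
with domains
\[
\D(V)=\{f\in L^2: Vf\in L^2\},\qquad
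\D(V^\ast)=\{g\in L^2: V^\ast g\in L^2,\ g(1)=0\}.
\]
They put \eqref{euler} in the equivalent form
\begin{equation}\label{VV}
\partial_t(\xi^k\phi)-V^\ast(\xi^ku)=0,\qquad
\partial_t(\xi^ku)+\frac1\kappa V(\xi^k\phi)=0 .
\end{equation}
Let $(V)^i=\cdots VV^\ast V$ and $(V^\ast)^i=\cdots V^\ast VV^\ast$ be
the alternating products with $i$ factors. Let $X^j$ and $Y^j$ be the
domains of $(V)^j$ and $(V^\ast)^j$, normed by
\[
\|f\|_{X^j}^2\equiv\sum_{i=0}^j\|(V)^if\|^2,\qquad
\|g\|_{Y^j}^2\equiv\sum_{i=0}^j\|(V^\ast)^ig\|^2 .
\]
These are the spaces $X^{k,j}$ and $Y^{k,j}$ of \cite{JM}. The energy is
\begin{equation}\label{energy}
\E^{k,s}(\phi,u)\equiv\frac1\kappa\|\xi^k\phi\|^2+\|\xi^ku\|^2
+\frac1{\kappa^2}\|V(\xi^k\phi)\|_{Y^{s-1}}^2
+\|V^\ast(\xi^ku)\|_{X^{s-1}}^2 .
\end{equation}
It is finite when $\xi^k\phi\in X^s$ and $\xi^ku\in Y^s$. As in
\cite{JM}, the compatibility conditions at the wall are thus contained
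in the domain of $V^\ast$. From now on
\[
s\equiv\lceil k\rceil+3,\qquad \E\equiv\E^{k,s}.
\]

By a \emph{regular solution} on $[0,T]$ we mean a pair of continuous
functions $\phi>0$ and $u$ on $[0,T]\times(0,1]$ such that
$\E(\phi(t),u(t))$, $\phi/\xi$ and $\xi/\phi$ are bounded, and
\eqref{VV} holds in the sense of distributions. These bounds imply
\eqref{BC}. By Corollary \ref{lip} below, such a solution is classical
for $\xi>0$. The following is Theorem 2.1 of \cite{JM}.

\begin{theorem}\label{thm}
Let $\frac12<k<\infty$, and let $(\phi_0,u_0)$ satisfy
\[
E_0\equiv\E(\phi_0,u_0)<\infty,\qquad
\frac1{C_0}\leq\frac{\phi_0}{\xi}\leq C_0
\]
with a constant $C_0>1$. Then there is $T>0$, depending only on $k$,
$E_0$ and $C_0$, such that \eqref{VV}, \eqref{BC} has exactly one regular
solution on $[0,T]$ with data $(\phi_0,u_0)$. For all $t\in[0,T]$ it obeys
\begin{equation}\label{bounds}
\E(\phi,u)\leq2E_0,\qquad \frac1{2C_0}\leq\frac\phi\xi\leq2C_0 .
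\end{equation}
\end{theorem}

\begin{remark}
Put $r\equiv s-1$ and $\nu\equiv r-k-\frac32$. The value of $s$ enters the
proof only through the inequalities
\begin{equation}\label{index}
0<\nu<2,\qquad 3\leq r<2k+2 .
\end{equation}
They hold because $k\leq\lceil k\rceil<\min\{k+1,2k\}$. They also hold
when $s$ is the least integer greater than $k+\frac52$, which is the
threshold of \cite{IT} in dimension one. So the theorem remains true with
$s=\lceil k\rceil+2$ when $\lceil k\rceil-k>\frac12$.
\end{remark}

The proof rests on the estimate
\begin{equation}\label{prod}
\Big\|\frac{h\,f}{\xi^k\phi}\Big\|_{X^j}\leq C\|h\|_{X^r}\|f\|_{X^j},
\qquad 0\leq j\leq r .
\end{equation}
In particular, $X^r$ is an algebra whose unit is $\xi^k\phi$. When
$\phi$ is frozen, the operator $(f,g)\mapsto(V^\ast g,-Vf)$ is
skew-adjoint and the energy is essentially the graph norm of its $s$-th
power. An implicit step of length $\tau$ does not increase this norm.
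Updating $\phi$ then replaces $V,V^\ast$ by $V\omega,\omega V^\ast$ for a
function $\omega$. By \eqref{prod}, multiplication by $\omega$ is within
$O(\tau)$ of the identity on each $X^j$, $j\leq r$, so the energy grows by
at most $O(\tau)$. We therefore need no commutator estimates, no theory
of linear evolution equations, and no comparison with fixed weighted
Sobolev spaces. All values of $k$ are treated together.

Section \ref{3} collects elementary facts about $V$ and $V^\ast$. We
prove \eqref{prod} in Section \ref{4} and analyze one time step in
Section \ref{5}. Section \ref{6} contains the passage to the limit and
the proof of uniqueness.

\section{Preliminaries}\label{3}

In Sections \ref{3} and \ref{4}, $\phi$ is a fixed locally absolutely
continuous function on $(0,1]$ with $1/C_1\leq\phi/\xi\leq C_1$.
Constants $C$ depend only on $k$ and $C_1$ unless stated otherwise.

\subsection{Inverses of $V$ and $V^\ast$}

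Define $\LL(f,g)\equiv(V^\ast g,-Vf)$ on $\D(V)\times\D(V^\ast)$. Up to
order and signs, the components of $\LL^i(f,g)$ are $(V)^if$ and
$(V^\ast)^ig$. Hence the domain of $\LL^j$ is $Z^j\equiv X^j\times Y^j$,
and $\|W\|_{Z^j}^2=\sum_{i\leq j}\|\LL^iW\|^2$.

\begin{lemma}\label{skew}
(1) $V$ and $V^\ast$ map their domains bijectively onto $L^2$, with
inverses
\[
Kh(\xi)=\frac{\xi^k}{\phi(\xi)^{2k}}\int_0^\xi\eta^kh(\eta)\,d\eta,\qquad
K^\ast h(\xi)=\xi^k\int_\xi^1\frac{\eta^k}{\phi(\eta)^{2k}}h(\eta)\,d\eta .
\]
(2) $\LL$ is skew-adjoint, and $X^j$, $Y^j$ are complete. If $\tau>0$ and
$W\in Z^j$, then $W'=(1-\tau\LL)^{-1}W$ lies in $Z^j$, and
$\|\LL^iW'\|\leq\|\LL^iW\|$ for $0\leq i\leq j$.
\end{lemma}

\begin{proof}
The kernel of $K$ is bounded by $C_1^{2k}$, and $K^\ast$ has the
transposed kernel. So $K$ is bounded on $L^2$ and $K^\ast$ is its
adjoint. Clearly $VKh=V^\ast K^\ast h=h$ and $K^\ast h(1)=0$. If $Vf=0$,
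then $f$ is a multiple of $\xi^k\phi^{-2k}$, which is not in $L^2$ since
$k>\frac12$. If $V^\ast g=0$, then $g$ is a multiple of $\xi^k$, which
does not vanish at $1$. This proves (1).

Thus $\LL$ is the inverse of the bounded, injective, skew-adjoint
operator $(f,g)\mapsto(-Kg,K^\ast f)$, and so is skew-adjoint. In
particular it is closed, and $(1-\tau\LL)^{-1}$ is a contraction that
commutes with $\LL$.
\end{proof}

\subsection{Conormal derivatives}

We next express $(V)^i$ through a vector field comparable to
$\xi\partial_\xi$. For real $c$ and $\mu$, let
\[
\theta\equiv\frac{\phi^{\kappa}}{\xi^{2k}}\partial_\xi,\qquad
\theta_cz\equiv\phi^{-c}\theta(\phi^cz),\qquad
\|z\|_\mu^2\equiv\int_0^1|\xi^{-\mu}z|^2\,\frac{d\xi}{\xi}.
\]
Note that $\|z\|_\mu$ increases with $\mu$. Put $e\equiv\xi^k\phi$. For a
function $f$ we define
\begin{equation}\label{chain}
f_0\equiv\frac fe,\qquad f_{i+1}\equiv\theta_{c_i}f_i,\qquad
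c_i\equiv\begin{cases}\kappa-i&\text{if $i$ is even,}\\
1-i&\text{if $i$ is odd,}\end{cases}
\end{equation}
and we use the same notation with the letters $e,g,h$. From the
definitions,
\[
V(\xi^k\phi^{1-i}z)=\xi^k\phi^{-i}\theta_{\kappa-i}z,\qquad
V^\ast(\xi^k\phi^{1-i}z)=-\xi^k\phi^{-i}\theta_{1-i}z .
\]
Hence $(V)^if=\pm\xi^k\phi^{1-i}f_i$, and
\begin{equation}\label{norms}
C^{-1}\|f_i\|_{i-k-3/2}\leq\|(V)^if\|\leq C\|f_i\|_{i-k-3/2}.
\end{equation}
So $f\in X^j$ if and only if the $f_i$ with $i<j$ are locally absolutely
continuous on $(0,1]$, those with odd $i<j$ vanish at $\xi=1$, and the
norms \eqref{norms} are finite for $i\leq j$. In that case Lemma
\ref{skew} (1) also gives
\begin{equation}\label{zero}
\phi^{c_i}f_i=\pm\int_0^\xi\eta^k(V)^{i+1}f\,d\eta\longrightarrow0
\quad\text{as }\xi\to0,\qquad\text{for even }i<j .
\end{equation}
Finally, $e_0=1$ and $e_1=\kappa\,\theta\phi/\phi$, so that
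\begin{equation}\label{thetac}
\theta_c=\theta+\frac c\kappa\,e_1 .
\end{equation}

We use Hardy's inequality in the following form.

\begin{lemma}\label{hardy}
Let $z$ be locally absolutely continuous on $(0,1]$. Assume either that
$c+\mu>0$ and $\phi^cz\to0$ as $\xi\to0$, or that $c+\mu<0$ and $z(1)=0$.
Then, with $C$ depending also on $c$ and $\mu$,
\[
\|z\|_\mu+\sup_{0<\xi\leq1}\xi^{-\mu}|z|\leq C\|\theta_cz\|_\mu .
\]
\end{lemma}

\begin{proof}
Integrate $\partial_\xi(\phi^cz)=\xi^{2k}\phi^{c-\kappa}\theta_cz$ over
$J=(0,\xi)$ in the first case and over $J=(\xi,1)$ in the second. This
yields
\[
\xi^{-\mu}|z(\xi)|\leq C\int_J\Big(\frac\eta\xi\Big)^{c+\mu}
\eta^{-\mu}|\theta_cz(\eta)|\,\frac{d\eta}\eta .
\]
In the variable $\log\xi$, the right side is bounded by a convolution
with the function $\exp(-|c+\mu||\cdot|)\in L^1(\mathbb R)\cap L^2(\mathbb R)$.
Apply the inequalities of Young and Cauchy--Schwarz.
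\end{proof}

For the rest of Sections \ref{3} and \ref{4} we assume in addition that
\begin{equation}\label{eXr}
e\in X^r,\qquad \|e\|_{X^r}\leq C_1 .
\end{equation}
For $h\in X^r$ we write $h_\ast\equiv\theta h_0$. Since $c_0=\kappa$ and
$c_1=0$, we have $\theta h_0=h_1-e_1h_0$, $\theta h_1=h_2$ and
$\theta e_1=e_2$. Therefore
\begin{equation}\label{star}
h_\ast=h_1-e_1h_0,\qquad
\theta_\kappa h_\ast=\theta h_\ast+e_1h_\ast=h_2-e_2h_0 .
\end{equation}
For $h=\xi^k\phi_t$, these are the identities by which the first two
derivatives of $\phi_t/\phi$ are controlled in \cite[Section 4]{JM}. The
next lemma plays the role of the Hardy and Sobolev inequalities of
\cite[Section 3]{JM}.

\begin{lemma}\label{decay}
(1) If $f\in X^j$ and $0\leq i<j\leq r$, then
$|f_i(\xi)|\leq C\xi^{j-r}\|f\|_{X^j}$.

\noindent(2) If $h\in X^r$, then $h_\ast(1)=0$ and
\[
\sup|h_\ast|+\|h_\ast\|_\nu+\sum_{i=2}^r\|h_i\|_\nu\leq C\|h\|_{X^r}.
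\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{X^j}=1$. Let $i<j$. By \eqref{zero}, the conditions at
$\xi=1$, and Lemma \ref{hardy},
\begin{equation}\label{descent}
\|f_i\|_\mu+\sup\xi^{-\mu}|f_i|\leq C\|f_{i+1}\|_\mu
\end{equation}
provided that $c_i+\mu>0$ if $i$ is even, and $\mu<i-1$ if $i$ is odd.
The condition for even $i$ holds whenever $\mu\geq j-r$, because then
$c_i+\mu\geq2k+2-r>0$ by \eqref{index}.

If $j<r$, take $\mu=j-r<0$. Then $\|f_j\|_\mu\leq C$ by \eqref{norms},
and \eqref{descent} applies for $i=j-1,\dots,0$. This gives (1).

If $j=r$, take $\mu=\nu\in(0,2)$. Then $\|f_r\|_\nu\leq C$ by
\eqref{norms}, and \eqref{descent} applies for $i=r-1,\dots,2$. Hence
\begin{equation}\label{high}
\|f_i\|_\nu\leq C\quad(2\leq i\leq r),\qquad
|f_i|\leq C\xi^\nu\quad(2\leq i<r).
\end{equation}
From $\theta f_1=f_2$ and $f_1(1)=0$ we get
$|f_1|\leq C\int_0^1\eta^{\nu-1}d\eta\leq C$. From
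$\phi^\kappa f_0=\int_0^\xi\eta^{2k}f_1\,d\eta$ we then get
$|f_0|\leq C$. This completes (1).

For (2), apply (1) and \eqref{high} to $h$ and to $e$. The first
identity in \eqref{star} gives $h_\ast(1)=0$ and
$|h_\ast|\leq C\|h\|_{X^r}$. In particular $\phi^\kappa h_\ast\to0$ as
$\xi\to0$. By Lemma \ref{hardy} and the second identity,
$\|h_\ast\|_\nu\leq C\|h_2-e_2h_0\|_\nu\leq C\|h\|_{X^r}$.
\end{proof}

\begin{corollary}\label{lip}
If $\E(\phi,u)<\infty$, then
\begin{equation}\label{lipb}
|\phi_\xi|\leq C,\qquad|u_\xi|\leq C\xi,
\end{equation}
where $C$ depends only on $k$ and on upper bounds for $\E(\phi,u)$,
$\phi/\xi$ and $\xi/\phi$. A regular solution is Lipschitz on
$[0,T]\times[0,1]$, is $C^1$ on $[0,T]\times(0,1]$, and satisfies
$|\phi_t|\leq C\xi$.
\end{corollary}

\begin{proof}
The energy bounds $e$ and $h\equiv V^\ast(\xi^ku)$ in $X^r$, and
\[
\phi_\xi=\frac1\kappa\Big(\frac\xi\phi\Big)^{2k}e_1,\qquad
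u_\xi=-\Big(\frac\xi\phi\Big)^{2k}\phi\,h_0 .
\]
So \eqref{lipb} follows from Lemma \ref{decay}. For a regular solution,
\eqref{euler} then gives $|\phi_t|\leq C\xi$ and $|u_t|\leq C$. Since
$\theta e_1=e_2$ and $\theta h_0=h_\ast$ are bounded, $\phi_\xi$ and
$u_\xi$ are Lipschitz in $\xi$ on each $[\delta,1]$, $\delta>0$, uniformly
in $t$. They are thus locally uniform limits of difference quotients,
hence jointly continuous. By \eqref{euler}, so are $\phi_t$ and $u_t$.
\end{proof}

\section{$V,V^\ast$ product estimate}\label{4}

We now prove \eqref{prod}, still under the assumption \eqref{eXr}.

\begin{proposition}\label{product}
Let $0\leq j\leq r$, $h\in X^r$ and $f\in X^j$. Then $g\equiv hf/e$
belongs to $X^j$, and $\|g\|_{X^j}\leq C\|h\|_{X^r}\|f\|_{X^j}$.
\end{proposition}

The pattern is visible in the first three terms of the sequence
\eqref{chain} for $g$:
\[
g_0=h_0f_0,\qquad g_1=h_0f_1+h_\ast f_0,\qquad
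g_2=h_0f_2+(h_2-e_2h_0)f_0+2h_\ast(f_1-e_1f_0).
\]
Every term other than $h_0f_i$ has a factor that Lemma \ref{decay} (2)
bounds in $\|\cdot\|_\nu$.

\begin{proof}
Assign degree $l$ to $e_l,f_l,h_l$, and degree $1$ to $h_\ast$. Call the
factors
\[
h_\ast,\qquad h_l\ \ (l\geq2),\qquad e_l\ \ (l\geq2)
\]
\emph{decaying}. A \emph{good monomial} is a product of exactly one of
the $f_l$, exactly one of $h_\ast,h_0,h_1,\dots$, and any number of the
$e_l$ with $l\geq1$, in which at least one factor is decaying. Its degree
is the sum of the degrees of its factors. We claim that
\begin{equation}\label{leibniz}
g_i=h_0f_i+R_i\qquad(0\leq i\leq j),
\end{equation}
where $R_i$ is a linear combination of good monomials of degree $i$, with
constant coefficients depending only on $k$ and $i$.

We have $R_0=0$. Suppose that \eqref{leibniz} holds for some $i<j$. All
factors in it have degree less than $j$, so they are locally absolutely
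continuous on $(0,1]$, and so is $g_i$. Applying $\theta_{c_i}$ and using
\eqref{thetac}, we find
\[
R_{i+1}=h_\ast f_i+\frac{c_i}\kappa\,e_1R_i+\theta R_i .
\]
The first two terms have the required form. The third is computed by the
Leibniz rule from
\[
\theta z_l=z_{l+1}-\frac{c_l}\kappa\,e_1z_l\quad(z=e,f,h),\qquad
\theta h_\ast=h_2-e_2h_0-e_1h_\ast .
\]
These rules raise the degree by one and preserve the number of $f$
factors and of $h$ factors. Moreover, every term in the derivative of a
decaying factor contains a decaying factor. The claim follows.

Next we check the boundary conditions. If $i<j$ is odd, each monomial on
the right of \eqref{leibniz} has a factor of odd degree less than $j$.
That factor vanishes at $\xi=1$, so $g_i(1)=0$.

It remains to bound the norms \eqref{norms}. By Lemma \ref{decay} (1),
\[
\|h_0f_i\|_{i-k-3/2}\leq C\|h\|_{X^r}\|f\|_{X^j}.
\]
Let $m$ be a good monomial of degree $i\leq j$. Choose one decaying
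factor, and estimate it in $\|\cdot\|_\nu$ by Lemma \ref{decay} (2),
applied to $h$ or $e$. This factor has positive degree, so the others
have degree less than $j$, and Lemma \ref{decay} bounds them pointwise.
The $f$ factor is at most $C\xi^{j-r}\|f\|_{X^j}$, an $h$ factor is at
most $C\|h\|_{X^r}$, and an $e$ factor is at most $C$. Since
$\nu+j-r=j-k-\frac32$, we conclude that
\[
\|m\|_{i-k-3/2}\leq\|m\|_{\nu+j-r}\leq C\|h\|_{X^r}\|f\|_{X^j}.\qedhere
\]
\end{proof}

\section{Approximate Scheme}\label{5}

Let $\mathcal S$ be the set of pairs $(\phi,u)$ of functions of $\xi$
that satisfy \eqref{bounds}. The results of Sections \ref{3} and \ref{4}
hold uniformly on $\mathcal S$, and constants $C$ now depend only on $k$,
$E_0$ and $C_0$. We discretize \eqref{psys} by
\begin{equation}\label{scheme}
\frac{\widetilde P-P}\tau+\frac{\phi^{4k}}{\xi^{2k}}\,\widetilde u_\xi=0,
\qquad
\frac{\widetilde u-u}\tau+\frac1{\xi^{2k}}\,\widetilde P_\xi=0,
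\end{equation}
where $P=\phi^\kappa/\kappa$ and
$\widetilde P=\widetilde\phi^{\,\kappa}/\kappa$.

\begin{proposition}\label{step}
There are $\tau_0,M>0$, depending only on $k$, $E_0$ and $C_0$, with the
following property. For $0<\tau\leq\tau_0$ and $(\phi,u)\in\mathcal S$,
the system \eqref{scheme} has a solution $(\widetilde\phi,\widetilde u)$
such that
\[
\E(\widetilde\phi,\widetilde u)\leq\E(\phi,u)+M\tau,\qquad
|\widetilde\phi-\phi|\leq M\tau\xi .
\]
\end{proposition}

\begin{proof}
All spaces in this proof are those attached to $\phi$. Operators attached
to $\widetilde\phi$ carry a tilde. With $e=\xi^k\phi$ and
$W\equiv(e/\kappa,\,\xi^ku)$, the energy \eqref{energy} reads
\begin{equation}\label{EW}
\E(\phi,u)=\sum_{i=0}^s\|\LL^iW\|^2+\frac{2k}{\kappa^2}\|e\|^2 .
\end{equation}

\emph{Step 1: solving the scheme.} Let
$W'=(F,G)\equiv(1-\tau\LL)^{-1}W$. By Lemma \ref{skew},
\begin{equation}\label{contract}
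\|W'\|_{Z^s}\leq\|W\|_{Z^s}\leq\sqrt{2E_0}.
\end{equation}
In components,
\begin{equation}\label{FG}
F=(1+\tau w)\frac e\kappa,\qquad G=\xi^ku-\tau VF,\qquad
\text{where }w\equiv\frac{\kappa V^\ast G}{e}.
\end{equation}
Since $\|V^\ast G\|_{X^r}\leq C$, Lemma \ref{decay} and Proposition
\ref{product} give a constant $C_2=C_2(k,E_0,C_0)$ such that
\begin{equation}\label{w}
\sup|w|\leq C_2,\qquad\|wf\|_{X^j}\leq C_2\|f\|_{X^j}\quad(0\leq j\leq r).
\end{equation}
Take $\tau_0=1/(2C_2)$, and define
\[
\widetilde\phi\equiv(1+\tau w)^{1/\kappa}\phi,\qquad
\widetilde u\equiv\xi^{-k}G .
\]
Then $\widetilde\phi$ is locally absolutely continuous and comparable to
$\xi$, and $|\widetilde\phi-\phi|\leq C\tau\xi$. By \eqref{FG},
\[
\widetilde P-P=\tau wP=\tau\frac{\phi^{2k}}{\xi^k}V^\ast G,\qquad
\widetilde P=\frac{\phi^{2k}}{\xi^k}F .
\]
The first identity is the first equation of \eqref{scheme}. The second
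gives $VF=\xi^{-k}\widetilde P_\xi$, so the formula for $G$ in \eqref{FG}
is the second equation of \eqref{scheme}.

\emph{Step 2: the change of the operators.} Let
$\omega\equiv(\widetilde\phi/\phi)^{2k}$. By definition,
\[
\widetilde Vf=V(\omega f),\qquad \widetilde V^\ast g=\omega V^\ast g,
\]
and in each formula the two sides have the same domain. Consider the
binomial series
\[
\omega-1=(1+\tau w)^{2k/\kappa}-1
=\sum_{n\geq1}\binom{2k/\kappa}{n}(\tau w)^n .
\]
Its coefficients lie in $[-1,1]$. By \eqref{w} it converges uniformly, and
also in the operator norm of $X^j$ for $0\leq j\leq r$. Hence
\begin{equation}\label{omega}
\sup|\omega-1|\leq C\tau,\qquad
\|(\omega-1)f\|_{X^j}\leq C\tau\|f\|_{X^j}\quad(0\leq j\leq r).
\end{equation}
Consequently, for $1\leq j\leq r$, every $(f,g)\in Z^j$ lies in the domain
of $\widetilde\LL$, and
\begin{equation}\label{LLt}
\big\|(\widetilde\LL-\LL)(f,g)\big\|_{Z^{j-1}}
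=\big\|\big((\omega-1)V^\ast g,\,-V((\omega-1)f)\big)\big\|_{Z^{j-1}}
\leq C\tau\|(f,g)\|_{Z^j}.
\end{equation}

\emph{Step 3: the new energy.} Let $\widetilde e=\xi^k\widetilde\phi$ and
$\widetilde W=(\widetilde e/\kappa,\,\xi^k\widetilde u)$. Since
$\omega\widetilde e=(1+\tau w)e=\kappa F$, we have
\begin{equation}\label{first}
\widetilde W=(\omega^{-1}F,\,G),\qquad
\widetilde\LL\widetilde W=(\omega V^\ast G,\,-VF).
\end{equation}
The factor $\omega$ has cancelled in the last component. This is why
\eqref{omega} is not needed for $j=s$. We claim that $\widetilde W$ lies
in the domain of $\widetilde\LL^s$ and that
\begin{equation}\label{compare}
\|\widetilde\LL^i\widetilde W-\LL^iW'\|_{Z^{s-i}}\leq C\tau
\qquad(1\leq i\leq s).
\end{equation}
For $i=1$ the difference is $((\omega-1)V^\ast G,\,0)$, and
\eqref{omega} applies with $j=r$. Suppose that \eqref{compare} holds for
some $1\leq i<s$. Then $\widetilde\LL^i\widetilde W$ is bounded in
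$Z^{s-i}$ by \eqref{contract}, so it lies in the domain of
$\widetilde\LL$, and
\[
\widetilde\LL^{i+1}\widetilde W-\LL^{i+1}W'
=(\widetilde\LL-\LL)\widetilde\LL^i\widetilde W
+\LL\big(\widetilde\LL^i\widetilde W-\LL^iW'\big).
\]
By \eqref{LLt} with $j=s-i$, we obtain \eqref{compare} for $i+1$.

Finally, $\|\widetilde W-W'\|+\|\widetilde e-e\|\leq C\tau$ by
\eqref{first} and the pointwise bounds above. We apply \eqref{EW} to
$(\widetilde\phi,\widetilde u)$, and use \eqref{compare} and
\eqref{contract}:
\[
\E(\widetilde\phi,\widetilde u)
\leq\|W'\|_{Z^s}^2+\frac{2k}{\kappa^2}\|e\|^2+C\tau
\leq\E(\phi,u)+C\tau .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{6}

\subsection{Existence}

Note that $E_0>0$. Set
\[
T\equiv\frac1M\min\Big\{E_0,\frac1{2C_0}\Big\},
\]
and let $\tau=T/N\leq\tau_0$ with $N$ an integer. Starting from
$(\phi_0,u_0)$, apply Proposition \ref{step} repeatedly. By induction we
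obtain pairs $(\phi_n,u_n)$, $0\leq n\leq N$, with
\[
\E(\phi_n,u_n)\leq E_0+Mn\tau\leq2E_0,\qquad
|\phi_n-\phi_0|\leq Mn\tau\xi\leq\frac{\xi}{2C_0}.
\]
These bounds keep $(\phi_n,u_n)$ in $\mathcal S$, so each step is
legitimate. By Proposition \ref{step}, \eqref{lipb} and \eqref{scheme},
\[
|\partial_\xi\phi_n|+|\partial_\xi u_n|\leq C,\qquad
|\phi_{n+1}-\phi_n|\leq C\tau,\qquad
|u_{n+1}-u_n|=\tau\Big(\frac{\phi_{n+1}}\xi\Big)^{2k}
|\partial_\xi\phi_{n+1}|\leq C\tau .
\]
Define $(\phi^\tau,u^\tau)(t)\equiv(\phi_n,u_n)$ with
$n=\lfloor t/\tau\rfloor$. These functions are within $C\tau$ of the
piecewise linear interpolants in time, which are uniformly Lipschitz on
$[0,T]\times[0,1]$. By the Arzel\`a--Ascoli theorem, they converge
uniformly along a sequence $\tau\to0$ to a Lipschitz pair $(\phi,u)$. The
limit takes the initial data and satisfies $1/(2C_0)\leq\phi/\xi\leq2C_0$.

We pass to the limit in \eqref{scheme} on compact subsets of
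$(0,T)\times(0,1)$. The difference quotients in time converge in
distributions. The coefficients converge uniformly. The
$\xi$-derivatives are bounded, so they converge weakly-$\ast$ in
$L^\infty$. Hence $(\phi,u)$ solves \eqref{psys}, and therefore
\eqref{euler} and \eqref{VV}.

To bound the energy, fix $t\in[0,T]$. Let $\LL_\tau,W_\tau$ be attached
to $(\phi^\tau,u^\tau)(t)$ as in \eqref{EW}, and let $\LL,W$ be attached
to $(\phi,u)(t)$. The kernels in Lemma \ref{skew} are uniformly bounded
and converge pointwise, so $\LL_\tau^{-1}\to\LL^{-1}$ in the
Hilbert--Schmidt norm. Along a further subsequence, $\LL_\tau^iW_\tau$
converges weakly in $L^2\times L^2$ to some $W^{(i)}$ for
$0\leq i\leq s$, and $W^{(0)}=W$. Passing to the limit in
\[
\LL_\tau^iW_\tau=\LL_\tau^{-1}\big(\LL_\tau^{i+1}W_\tau\big)
\]
gives $W^{(i)}=\LL^{-1}W^{(i+1)}$ for $i<s$. Thus $W$ lies in the domain
of $\LL^s$, boundary conditions included, and $\LL^iW=W^{(i)}$. By
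\eqref{EW} and the weak lower semicontinuity of the norm,
$\E(\phi(t),u(t))\leq2E_0$. So $(\phi,u)$ is a regular solution that
satisfies \eqref{bounds}.

\subsection{Uniqueness}

As in the relative entropy method (compare \cite{LXZ}), it is enough to
estimate a difference at the level of the physical energy. Let
$(\phi,u)$ and $(\bar\phi,\bar u)$ be regular solutions with the same
data. Constants may now depend on both. Put
\[
Q\equiv P-\bar P,\qquad U\equiv u-\bar u,\qquad
B\equiv\frac{\xi^{2k}}{\phi^{4k}},\qquad
\bar B\equiv\frac{\xi^{2k}}{\bar\phi^{4k}} .
\]
By \eqref{psys},
\begin{equation}\label{diff}
BQ_t+U_\xi=(\bar B-B)\bar P_t,\qquad \xi^{2k}U_t+Q_\xi=0 .
\end{equation}
Both $P$ and $\bar P$ are comparable to $\xi^\kappa$, and
$B=\xi^{2k}(\kappa P)^{-4k/\kappa}$. The mean value theorem and Corollary
\ref{lip} therefore give
\[
|\bar B-B|\leq CB\,\xi^{-\kappa}|Q|,\qquad
|\bar P_t|\leq C\xi^\kappa,\qquad|B_t|\leq CB .
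\]
The function $I(t)\equiv\int_0^1(BQ^2+\xi^{2k}U^2)\,d\xi$ is Lipschitz,
because its integrand has a bounded time derivative. The product $QU$ is
Lipschitz and vanishes at $\xi=0$ and $\xi=1$ by \eqref{BC}. Hence
\eqref{diff} yields, for almost every $t$,
\[
I'(t)=\int_0^1\Big(B_tQ^2+2(\bar B-B)\bar P_t\,Q-2(QU)_\xi\Big)d\xi
\leq CI(t).
\]
Since $I(0)=0$, Gronwall's inequality gives $I=0$ on $[0,T]$. The two
solutions coincide, and Theorem \ref{thm} is proved. \qed

\end{document}
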